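\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\walks}{\mathcal{W}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title[The dichotomy for stationary coalescing walks]{A short proof of the dichotomy for stationary coalescing walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalescing walks, bi-infinite trajectories, mass transport, geodesics}

\begin{document}

\begin{abstract}
Chaika and Krishnan proved that a stationary family of coalescing walks on $\Z^2$ that all escape to the right either merges into a single tree or has a positive density of bi-infinite trajectories. We give a proof of about one page, which uses the Jordan curve theorem once and the mass-transport principle once. It involves no counting in large boxes and no Burton--Keane argument. It also shows directly that if there is more than one tree, then every tree contains a bi-infinite trajectory.
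\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a probability space $(\Omega,\mathcal{F},\Prob)$ on which $\Z^2$ acts by measure-preserving maps $T^z$. We are given a random set $\walks\subset\Z^2$ and a random map $f\colon\walks\to\walks$ that moves each point to one of its four neighbors. Both are measurable and \emph{covariant}:
\begin{equation}\label{eq:covariant}
  \walks(T^z\w)=\walks(\w)-z,\qquad f(T^z\w,x-z)=f(\w,x)-z .
\end{equation}
The \emph{walk from} $x\in\walks$ is the sequence $x,f(x),f^2(x),\ldots$. These are the stationary compatible families of walks studied by Chaika and Krishnan \cite{CK}, in whose notation $f^k(x)=X_x(\w,k)$. Two walks that share a point agree from there on, so the family splits into disjoint trees.

Two examples with $\walks=\Z^2$ show what can happen. If the steps $f(x)-x$ are independent and uniform on $\{e_1,e_2\}$, then any two walks meet, by the recurrence of one-dimensional random walk, and there is a single tree. If every step is $e_1$, then the trees are the horizontal lines, and every walk extends infinitely far into the past. The main theorem of \cite{CK} says that, for walks that escape to the right, the second phenomenon must appear whenever there is more than one tree.

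In this paper we give a short proof of that theorem. It has two steps.
\begin{enumerate}
\item Consider the points at which the walks of a given tree leave a vertical line for good. If there is a second tree, then by planarity this set has a highest or a lowest element on some line. Call such an element \emph{extreme}.
\item Move each extreme point along its walk until it is $n$ units further to the right. A tree has at most two extreme points on each line, so this map is at most two-to-one, whatever the value of $n$. Its image therefore has at least half the density of the extreme points, and it consists of points with a past of length $n$. Now let $n\to\infty$.
\end{enumerate}

\subsection{Geodesics and earlier proofs}
The problem comes from first- and last-passage percolation, where Busemann functions give rise to stationary families of semi-infinite geodesics \cite{DH}. Under a finite-energy assumption, the method of Licea and Newman \cite{LN} shows that these geodesics coalesce. For exponential last-passage percolation, Sepp\"al\"ainen \cite{Sep} derives coalescence from the absence of bi-infinite geodesics, using the self-duality of that model. Neither tool is available for a general stationary family.

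We know of two earlier proofs of the general theorem. Chaika and Krishnan \cite[Section 3]{CK} find a positive density of noncoalescing pairs at a fixed distance, thin them to separating sets, and locate a line in a large box that carries many separating points. They then follow these points to the boundary of the box and average over translates of the box inside a larger one. Garcia-Sanchez \cite{GS} extends the theorem to forests in $\mathbb{R}^2$ and to arbitrary directions of escape, which we do not attempt here. He deduces it from his classification of the ends of stationary planar forests, in which the number of one-ended trees is bounded through a planar form of the Burton--Keane argument \cite{BK}. Our proof needs neither the box estimates nor the classification.

Several of our ingredients are borrowed. Last-crossing points, their planar ordering, and the sets of points with a past of length $n$ are taken from \cite{CK}. Lemma~\ref{lem:transport} is a special case of the mass-transport principle \cite{Hag,BLPS}. Step (2) is close in spirit to a theorem of Baccelli and Haji-Mirsadeghi \cite{BH} (see also \cite{BHK}), by which an infinite tree of a covariant map contains a bi-infinite path exactly when its generations are finite. The mass-transport proof of Theorem~\ref{thm:bijection} is also in the manner of those papers. Coupier and Tran \cite[Section 4]{CT} compare crossings of two vertical lines to exclude bi-infinite paths from the directed spanning forest. Our contribution is the choice of the extreme points as the set to be transported.

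\section{Main results}
\noindent\textbf{Notation.}
Let $h(x)=x\cdot e_1$, and let $V_a$ be the vertical line $\{h=a\}$. Any random set or map that transforms as in \eqref{eq:covariant} is called covariant. All those below are defined from $f$ by countably many conditions, and so are measurable. The \emph{density} of $A\subset\Z^2$ is $\lim_{N\to\infty}|A\cap[-N,N]^2|/(2N+1)^2$, when the limit exists.

\begin{definition}[Trees]
Points $x,y\in\walks$ \emph{coalesce} if $f^j(x)=f^k(y)$ for some $j,k\geq0$. This is an equivalence relation, and its classes are the \emph{trees}.
\end{definition}

\begin{definition}[Bi-infinite points]
A \emph{bi-infinite trajectory} is a sequence $(x_k)_{k\in\Z}$ in $\walks$, taken up to a shift of the index, with $f(x_k)=x_{k+1}$ for all $k$. We write $B$ for the set of points that lie on such a trajectory, and call these points \emph{bi-infinite}.
\end{definition}

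The hypothesis in \cite{CK} is that each walk has no loops and, for every vertical line to the right of its starting point, crosses that line a last time and then remains strictly to its right. This is equivalent to the condition that, almost surely,
\begin{equation}\label{eq:escape}
  h(f^k(x))\to+\infty\quad\text{as }k\to\infty,\qquad\text{for every }x\in\walks .
\end{equation}
Indeed, $h$ changes by at most $1$ in each step, and a walk that visits a point twice is periodic. When we assume \eqref{eq:escape}, we discard the invariant null set on which it or \eqref{eq:covariant} fails.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:escape}. Almost surely, if there is more than one tree, then every tree contains a bi-infinite trajectory and $B$ has positive density.
\end{theorem}

Suppose that $\Prob$ is ergodic, as it is in \cite{CK}, and that almost sure coalescence fails. The event that there is more than one tree is then invariant and has positive probability, so it has probability $1$. Hence Theorem~\ref{thm:main} contains \cite[Theorem 2.5]{CK}. It also contains the statement that, in this case, every walk joins a bi-infinite trajectory \cite[Corollary 2.7]{CK}.

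\begin{remark}
The proofs apply to $h(x)=x\cdot u$ for any nonzero $u\in\{-1,0,1\}^2$, with ``right'' meaning the side of larger $h$ and ``vertical'' meaning along the level lines of $h$. Horizontal and diagonal lines, crossed in either sense, are therefore covered too.
\end{remark}

The rest of the dichotomy of \cite{CK} is not needed for Theorem~\ref{thm:main}. We include it because it follows quickly from the same lemma.

\begin{theorem}\label{thm:bijection}
Almost surely, $f$ maps $B$ bijectively onto itself, and each tree contains at most one bi-infinite trajectory. The map $\w\mapsto T^{f(\w,\origin)}\w$ preserves the restriction of $\Prob$ to the event $\{\origin\in B\}$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Assume \eqref{eq:escape}. Almost surely, if $\walks$ is nonempty, then either
\begin{enumerate}
\item there is a single tree and $B$ is empty, or
\item there are infinitely many trees, each contains exactly one bi-infinite trajectory, and $B$ has positive density.
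\end{enumerate}
\end{corollary}

\section{Noncoalescence forces bi-infinite trajectories}\label{sec:proof}
We begin with the form of the mass-transport principle that we need.

\begin{lemma}\label{lem:transport}
If $S\subset\Z^2$ is a covariant random set and $F\colon S\to\Z^2$ is a covariant random map, then $\Prob(\origin\in S)=\E|F^{-1}(\origin)|$.
\end{lemma}
\begin{proof}
Translating the term indexed by $v$ by $T^v$ gives
\[
  \sum_{v\in\Z^2}\Prob\big(\origin\in S,\ F(\origin)=v\big)
  =\sum_{v\in\Z^2}\Prob\big({-v}\in S,\ F(-v)=\origin\big).
\]
The left side is $\Prob(\origin\in S)$ and the right side is $\E|F^{-1}(\origin)|$.
\end{proof}

Let $P_n=f^n(\walks)$ be the set of points with a past of length $n$. These sets decrease, and
\begin{equation}\label{eq:past}
  \bigcap_{n\geq0}P_n=B .
\end{equation}
Clearly $B$ lies in every $P_n$. Conversely, if $x$ lies in every $P_n$, then one of its at most four preimages lies in infinitely many of the $P_n$, hence in all of them. Repeating this choice extends the walk from $x$ backwards forever.

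Assume \eqref{eq:escape} for the rest of this section. Call $x\in\walks$ a \emph{last-crossing point} if $h(f^k(x))>h(x)$ for all $k\geq1$. For every integer $a\geq h(x)$, the walk from $x$ visits $V_a$, and its final visit is at a last-crossing point. A last-crossing point is \emph{extreme} if it is the highest or the lowest of the last-crossing points that lie on its vertical line and belong to its tree. Thus \emph{a tree has at most two extreme points on each vertical line}.

\begin{lemma}\label{lem:planar}
If there is more than one tree, then every tree has an extreme point.
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be distinct trees. For $a$ large, both have a last-crossing point on $V_a$. Let $y$ be one that belongs to $C'$. If $C$ has no extreme point, then its last-crossing points on $V_a$ are unbounded in both directions, so we can choose one of them, $x$, below $y$ and another, $z$, above $y$.

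Follow the walks from $x$ and $z$ up to the point where they merge. They form a self-avoiding lattice path $\gamma$ in $C$ from $x$ to $z$, which lies strictly to the right of $V_a$ except at its endpoints. Together with the segment $[x,z]$, the path $\gamma$ makes a simple closed polygon. The half-plane to the left of $V_a$ is outside this polygon, so the points just to the right of $y$ are inside it. The walk from $y$ therefore enters the polygon on its first step. That walk is unbounded and never returns to $V_a$, so by the Jordan curve theorem it meets $\gamma$. Lattice paths that meet share a vertex, so $C=C'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the set of extreme points of those trees that contain no bi-infinite point. For $x\in S$ and $n\geq1$, let $F_n(x)$ be the first point of the walk from $x$ on the line $V_{h(x)+n}$. Both $S$ and $F_n$ are covariant.

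The point $F_n(x)$ is in the tree of $x$ and is reached after at least $n$ steps, so it lies in $P_n\setminus B$. Moreover, if $F_n(x)=\origin$, then $x$ is an extreme point of the tree of $\origin$ on the line $V_{-n}$, and there are at most two such points. By Lemma~\ref{lem:transport} and \eqref{eq:past},
\[
  \Prob(\origin\in S)=\E|F_n^{-1}(\origin)|
  \leq 2\,\Prob(\origin\in P_n\setminus B)\longrightarrow0
  \qquad\text{as }n\to\infty .
\]
By stationarity, $S$ is almost surely empty. Lemma~\ref{lem:planar} now shows that almost surely, if there is more than one tree, then every tree contains a bi-infinite point, and with it a bi-infinite trajectory.

It remains to pass from $B\neq\emptyset$ to positive density. By the pointwise ergodic theorem for $\Z^2$-actions \cite[Chapter 6]{Kre}, $B$ almost surely has density $\rho=\Prob(\origin\in B\mid\mathcal{I})$, where $\mathcal{I}$ is the $\sigma$-algebra of invariant events. The event $\{\rho=0\}$ is invariant, so for every $x\in\Z^2$,
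\[
  \Prob(x\in B,\ \rho=0)=\Prob(\origin\in B,\ \rho=0)=\E\big[\rho\,\one_{\{\rho=0\}}\big]=0 .
\]
Hence $\rho>0$ almost surely on the event $\{B\neq\emptyset\}$.
\end{proof}

\section{Bi-infinite trajectories}
We now complete the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Let $F$ be the restriction of $f$ to $B$. By the definition of $B$ we have $F(B)=B$, so $|F^{-1}(\origin)|\geq\one_{\{\origin\in B\}}$. The two sides have the same expectation by Lemma~\ref{lem:transport}, so they are almost surely equal. By stationarity, $F$ is almost surely a bijection of $B$, and the bi-infinite trajectories are then its orbits. If $x,y\in B$ and $f^j(x)=f^k(y)$, then $y=F^{j-k}(x)$. Thus each tree contains at most one orbit.

Given $\mathcal{E}\in\mathcal{F}$, apply Lemma~\ref{lem:transport} to the restriction of $f$ to the covariant set $\{x\in B\colon T^{f(x)}\w\in\mathcal{E}\}$. Almost surely, the origin has one preimage in this set if $\origin\in B$ and $\w\in\mathcal{E}$, and none otherwise. Therefore
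\[
  \Prob\big(\origin\in B,\ T^{f(\origin)}\w\in\mathcal{E}\big)
  =\Prob\big(\origin\in B,\ \w\in\mathcal{E}\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
In view of Theorems~\ref{thm:main} and~\ref{thm:bijection}, it suffices to show that there are almost surely infinitely many trees when $B\neq\emptyset$. In that case $B$ contains a last-crossing point. By Poincar\'e recurrence for $T^{e_2}$, almost surely every vertical line that contains one bi-infinite last-crossing point contains infinitely many. No two of them lie on the same trajectory, because the walk from one never returns to the line to visit the other. By Theorem~\ref{thm:bijection}, they lie in distinct trees.
\end{proof}

\section{Examples}
Two known examples show that neither the escape condition nor planarity can be dropped from Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Walks with no direction of escape.}
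The uniform spanning tree of $\Z^2$ and its dual are almost surely one-ended trees \cite{Pem,USF}. As in \cite{KK}, draw the first on $2\Z^2$ and the second on $2\Z^2+(1,1)$, subdivide each edge at its midpoint, and shift the picture by an independent uniform element of $\{0,1\}^2$. Let $f$ move each vertex one step toward the end of its tree. This is a stationary family of walks without loops. It has exactly two trees and no bi-infinite trajectory.

\medskip\noindent\textbf{Three dimensions.}
The following is a variant of the stacking example in \cite{CK}. In each plane $\Z^2\times\{k\}$ of $\Z^3$, place an independent copy of the model from the introduction with steps uniform on $\{e_1,e_2\}$. Condition \eqref{eq:escape} holds and each plane is one tree, so by Corollary~\ref{cor:dichotomy}, applied in each plane, there is no bi-infinite trajectory. Yet there are infinitely many trees.

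\end{document}
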